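# A gluon-independent ceiling on radiative charm and hard p-p processes at high energies

Claude

*Autonomous unpublished manuscript*

**Abstract**

Intrinsic charm (IC) is usually sought as an excess over a radiative background computed from a fitted gluon distribution, which is poorly known at large $x$. We construct a combination of the charm and bottom distributions from which the gluon cancels exactly. In leading order (LO) we prove that this combination has a fixed sign at all $x$ if there is no IC, so that bottom sets a ceiling on radiative charm. The ceiling is optimal. At next-to-next-to-leading order (NNLO) and $\mu\simeq150$ GeV it reads $\langle x^3\rangle_c\le2.27\,\langle x^3\rangle_b$ for every gluon distribution. BHPS charm exceeds it when the IC probability is above about 0.2%. We also derive an LO inequality between the $\gamma+c$-jet and $\gamma+b$-jet cross sections in $pp$ collisions that contains no parton distribution.

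## 1. Intrinsic and radiative charm in the proton

The parton distribution functions (PDFs) of the proton are fitted at a low scale and carried to the scale $\mu$ of a hard process by the DGLAP equations. During this evolution gluons split into $c\bar c$ and $b\bar b$ pairs, which form the *radiative* heavy sea.

Brodsky, Hoyer, Peterson and Sakai (BHPS) [1] proposed that the proton also contains an *intrinsic* state $|uudc\bar c\rangle$. If its probability is $w$, the sum of the charm and anticharm distributions in this state is

$$c_0(x)=3600\,w\,x^2\Big[\tfrac13(1-x)(1+10x+x^2)+2x(1+x)\ln x\Big].\tag{1}$$

Below, $c_0$ denotes any excess of the charm PDF over its perturbative value at $\mu=m_c$. The shape (1) is used only for illustration.

Lykasov, Bednyakov, Demichev and Stepanenko [2] (see also [3]) predicted that $w=3.5\%$ enhances the forward spectrum of $pp\to\gamma+c+X$ by a factor of 2–3 at $p_T>150$ GeV. They compared two CTEQ66 sets, with and without IC. The work closest to the present one is that of Lipatov et al. [4]. It proposed the ratio of the $\gamma(Z)+c$ and $\gamma(Z)+b$ cross sections and showed, within the same PDF family, that this ratio is stable under scale variations. ATLAS data on $\gamma+c$ later gave $w<1.93\%$ at 68% confidence level [5].

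LHCb has since observed an excess of forward $Z+c$ events [6]. NNPDF reported an IC momentum fraction of $(0.62\pm0.28)\%$, with the error growing to $0.61\%$ when missing higher orders are included [7]. The CT18 FC analysis [8] finds only a mild preference for about $0.5\%$ and regards the evidence as inconclusive. It stresses that fitted charm is strongly correlated with the large-$x$ gluon, on which the groups disagree.

All these analyses obtain the background from a fitted gluon. In this paper we ask how much charm *any* gluon can produce for a given amount of bottom. We first answer this in $x$ space at LO, then treat the fourth moment at NNLO, and finally turn the answer into a relation between cross sections.

Two known facts are used. Flavour differences evolve as non-singlets, which was applied to intrinsic heavy quarks in [9], and LO evolution preserves positivity [10]. To our knowledge the identity (8) and the bounds that follow from it are new.

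## 2. Radiative heavy quarks at a hard scale

### 2.1 How much charm can the gluon produce?

Let $c$ and $b$ be the sums of the quark and antiquark distributions, and let $\Sigma$ be the sum over all active quarks and antiquarks. Moments are $f_N=\int_0^1dx\,x^{N-1}f(x)$ with $N\ge2$. We use the evolution variable

$$t=\int_{m_c^2}^{\mu^2}\frac{d\mu'^2}{\mu'^2}\,\frac{\alpha_s(\mu')}{2\pi}.$$

The bottom threshold is at $t=\tau_1$ and the hard scale at $t=T=\tau_1+\tau_2$. The number of flavours is $n_f=4$ in the first interval and $n_f=5$ in the second. The inputs at $t=0$ are $g_0$, $c_0$ and $\Sigma_0$, where $\Sigma_0$ includes $c_0$. Bottom starts from zero.

The Mellin convolution $\otimes$ is commutative and associative, and we omit its sign in the intermediate formulae of this subsection. The LO equations are

$$\dot\Sigma=P_{qq}\Sigma+n_f\,p\,g,\qquad \dot g=q\,\Sigma+P_{gg}\,g,\qquad \dot Q=P_{qq}Q+p\,g,\tag{2}$$

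where $Q=c,b$ and

$$p(z)=z^2+(1-z)^2,\qquad q(z)=\frac43\,\frac{1+(1-z)^2}{z}.$$

We factor out the non-singlet evolution $E(t)=\exp(tP_{qq})$ and put $d=P_{gg}-P_{qq}$. Then $(\Sigma,g)=E(t)\,(\tilde\Sigma,\tilde g)$, where

$$\begin{pmatrix}\tilde\Sigma\\ \tilde g\end{pmatrix}(t)=V(t,0)\begin{pmatrix}\Sigma_0\\ g_0\end{pmatrix},\qquad \partial_tV(t,u)=\begin{pmatrix}0&n_fp\\ q&d\end{pmatrix}V(t,u),\qquad V(u,u)=1.\tag{3}$$

The last equation of (2) gives, at the hard scale,

$$c-b=E(T)\Big[c_0+p\int_0^{\tau_1}du\,\tilde g(u)\Big],\qquad b=E(T)\,p\int_{\tau_1}^{T}dv\,\tilde g(v).\tag{4}$$

Thus $c-b$ records the gluon between the two thresholds, and $b$ records the same gluon afterwards.

**Positivity of the kernels.** Consider a kernel $K$ that is non-negative for $z<1$ and has a plus prescription and a $\delta$-term at $z=1$. Cutting the plus distribution at $z=1-\epsilon$ gives $K_\epsilon=k_\epsilon-\lambda_\epsilon\delta(1-z)$ with $k_\epsilon\ge0$. Hence, for $t\ge0$,

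$$e^{tK_\epsilon}=e^{-t\lambda_\epsilon}\sum_n\frac{t^nk_\epsilon^n}{n!}\ge0 .$$

As $\epsilon\to0$ all moments with $N\ge2$ converge. The measures $z\,e^{tK_\epsilon}$ therefore converge weakly on $[0,1]$, and $e^{tK}\ge0$.

This is the usual argument for $E(t)\ge0$. It also applies to the *difference* $d$, because for $0<z<1$

$$z(1-z)\,d(z)=6(1-z+z^2)^2-\tfrac43z(1+z^2)\ge\tfrac{27}{8}-\tfrac83>0 .\tag{5}$$

So $e^{td}\ge0$. Iterating (3) in its off-diagonal entries expresses every element of $V(v,u)$, $v\ge u$, as a series of integrals of products of $e^{td}$, $p$ and $q$. All four elements of $V$ are therefore non-negative.

**Elimination of the gluon.** Define the non-negative kernels

$$A=\int_0^{\tau_1}du\,V_{gg}(u,0),\qquad B=\int_{\tau_1}^{T}dv\,V_{gg}(v,0).\tag{6}$$

From (4),

$$A\,b-B\,(c-b)=E(T)\Big\{p\int_0^{\tau_1}\!du\int_{\tau_1}^{T}\!dv\,\big[V_{gg}(u,0)\,\tilde g(v)-V_{gg}(v,0)\,\tilde g(u)\big]-B\,c_0\Big\}.$$

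Since $u\le v$, we can insert

$$\tilde g(v)=V_{gg}(v,u)\,\tilde g(u)+V_{g\Sigma}(v,u)\,\tilde\Sigma(u),$$

$$V_{gg}(v,0)=V_{gg}(v,u)V_{gg}(u,0)+V_{g\Sigma}(v,u)V_{\Sigma g}(u,0).$$

The terms with $V_{gg}(v,u)$ cancel, and the square bracket becomes

$$V_{g\Sigma}(v,u)\big[V_{gg}(u,0)\tilde\Sigma(u)-V_{\Sigma g}(u,0)\tilde g(u)\big]=V_{g\Sigma}(v,u)\,\det V(u,0)\,\Sigma_0 .\tag{7}$$

The input gluon has dropped out. By Liouville's formula for the Wronskian, $\det V(u,0)=e^{ud}$ with $n_f=4$, and this kernel is non-negative by (5). We obtain

$$\boxed{A\otimes b-B\otimes(c-b)=E(T)\otimes\big[\,W\otimes\Sigma_0-B\otimes c_0\,\big]}\tag{8}$$

with

$$W=p\int_0^{\tau_1}du\int_{\tau_1}^Tdv\,V_{g\Sigma}(v,u)\,e^{ud}\ \ge0 .$$

If there is no IC and $\Sigma_0\ge0$, it follows that

$$B\otimes(c-b)\le A\otimes b\qquad\text{at all }x.\tag{9}$$

Nothing has been assumed about the size, shape or even the sign of $g_0$. Physically, the gluons that produce charm below $m_b$ must go on to produce bottom above it. The light quarks only supply further gluons at later stages, which favours bottom.

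Intrinsic bottom cannot imitate a violation of (9). By linearity, a non-negative input at $m_b$ raises $b$ and lowers $c-b$.

### 2.2 Moments and optimality

The moments of (8) are

$$c_N-R_N\,b_N=E_N\big[\,c_{0,N}-\varepsilon_N\Sigma_{0,N}\big],\qquad R_N=1+\frac{A_N}{B_N},\qquad \varepsilon_N=\frac{W_N}{B_N}>0 .\tag{10}$$

The constants are elementary functions of

$$p_N=\frac{N^2+N+2}{N(N+1)(N+2)},\qquad q_N=\frac43\,\frac{N^2+N+2}{(N-1)N(N+1)},$$

$$d_N=\frac72-\frac{n_f}{3}-\frac{10}{3}\sum_{j=1}^N\frac1j+\frac{6}{N(N-1)}+\frac{6}{(N+1)(N+2)}-\frac{4}{3N(N+1)} .$$

Let $\lambda_\pm$ be the roots of $\lambda^2-d_N\lambda-n_fp_Nq_N=0$, and put

$$G(t)=\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},\qquad I(t)=\int_0^tG(t')\,dt' .$$

On an interval of fixed $n_f$ the solution of (3) is

$$V_{gg}=\dot G,\qquad V_{g\Sigma}=q_NG,\qquad V_{\Sigma g}=n_fp_NG,\qquad V_{\Sigma\Sigma}=1+n_fp_Nq_NI .$$

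Let the index 1 denote $n_f=4$, $t=\tau_1$, and the index 2 denote $n_f=5$, $t=\tau_2$. Then (6) gives

$$A_N=G_1,\qquad B_N=\dot G_1G_2+4p_Nq_NG_1I_2 .\tag{11}$$

For $g_0=c_0=0$ and $\Sigma_{0,N}=1$, Eq. (4) gives

$$c_N-b_N=E_Np_Nq_NI_1,\qquad b_N=E_Np_Nq_N\big[G_1G_2+I_2(1+4p_Nq_NI_1)\big].$$

Inserting these in (8), we find

$$W_N=p_Nq_N\big[G_2(G_1^2-\dot G_1I_1)+G_1I_2\big].\tag{12}$$

Table 1 lists the values for $\tau_1=0.10$ and $\tau_2=0.16$. These correspond to $m_c\simeq1.5$ GeV, $m_b\simeq4.9$ GeV and $\mu\simeq150$ GeV.

**Table 1.** The LO ceiling $R_N$ and threshold $\varepsilon_N$.

| $N$ | $G_1$ | $\dot G_1$ | $I_1$ | $G_2$ | $I_2$ | $B_N$ | $R_N$ | $10^3\varepsilon_N$ |
|---|---|---|---|---|---|---|---|---|
| 2 | 0.10266 | 1.05768 | 0.005085 | 0.16348 | 0.01296 | 0.17606 | 1.583 | 7.3 |
| 4 | 0.08192 | 0.66207 | 0.004376 | 0.11445 | 0.01023 | 0.07608 | 2.077 | 1.5 |
| 6 | 0.07616 | 0.56464 | 0.004169 | 0.10253 | 0.00950 | 0.05800 | 2.313 | 0.68 |
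| 8 | 0.07277 | 0.51005 | 0.004044 | 0.09584 | 0.00908 | 0.04894 | 2.487 | 0.40 |

Equation (10) has three consequences.

*The ceiling is optimal.* Without IC, $c_N\le R_Nb_N$. Equality is approached as $\Sigma_{0,N}/g_{0,N}\to0$, so $R_N$ cannot be lowered. With IC, the ceiling is exceeded exactly when $c_{0,N}>\varepsilon_N\Sigma_{0,N}$.

A smaller positive $c_{0,N}$ leaves $c_N/b_N$ between its values for a pure light-quark input and a pure gluon input. The pair $(c_N,b_N)$ is then reproduced without IC by other non-negative values of $g_{0,N}$ and $\Sigma_{0,N}$. No test based on this pair alone can have a lower threshold.

*IC can be reconstructed without the gluon.* If the quark singlet is known, then

$$c_{0,N}=\frac{c_N-R_Nb_N}{E_N}+\varepsilon_N\Sigma_{0,N}.\tag{13}$$

The integer moments $N\ge2$ determine $c_0(x)$ uniquely.

*The plain ratio has no universal ceiling.* At large $N$ we have $p_Nq_N=O(N^{-2})$ and $d_N\simeq-\frac{10}{3}\ln N$. For our value of $\tau_1$, Eq. (11) then gives

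$$A_N/B_N\sim e^{-\tau_1d_N}\propto N^{10\tau_1/3}\to\infty .$$

A bound $c(x)\le Rb(x)$ valid for all $x$ and all inputs would imply $R_N\le R$ for every $N$, which is impossible. This is why (9) involves convolutions.

### 2.3 A bound that uses only large $x$

An experiment covers a limited range of $x$, so we pass to truncated moments (cf. [11]). For any $x_0>0$ put

$$\phi_{x_0}(x)=x\,\max(x^2-x_0^2,\,0).$$

Assume $g_0,\Sigma_0\ge0$ and $c_0=0$. Then $b\ge0$ and $c-b\ge0$ by (4). Integrating (9) with $\phi_{x_0}$ gives

$$\int dy\,(c-b)(y)\int dz\,B(z)\,\phi_{x_0}(zy)\le\int dy\,b(y)\int dz\,A(z)\,\phi_{x_0}(zy).$$

For $z\le1$ we have $\phi_{x_0}(zy)\le z^3\phi_{x_0}(y)$. The inner integral on the right is therefore at most $A_4\,\phi_{x_0}(y)$.

Since $B\ge0$, the inner integral on the left is at least

$$\max\big(B_4y^3-B_2x_0^2y,\,0\big)=B_4\,\phi_{\rho x_0}(y),\qquad \rho=\sqrt{B_2/B_4}.$$

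Hence

$$\int_{\rho x_0}^1dx\,\phi_{\rho x_0}(x)\,[c(x)-b(x)]\le(R_4-1)\int_{x_0}^1dx\,\phi_{x_0}(x)\,b(x).\tag{14}$$

The constant is the same as for the full moment, but only $x>x_0$ enters. Table 1 gives $\rho=1.521$ and $R_4-1=1.077$. Rounding both upwards preserves the inequality.

## 3. Intrinsic charm

### 3.1 The ceiling at NNLO

At any order, $c_N$ and $b_N$ are linear in $g_{0,N}$, $\Sigma_{0,N}$ and $c_{0,N}$. If $R_N$ is defined as $c_N/b_N$ for a pure gluon input, the gluon still cancels in $c_N-R_Nb_N$. What must be established is the sign of the remaining quark term. We do this for $N=4$, which weights the valence-like region.

Divide all moments by the non-singlet evolution factor $E_4$. The equations become

$$\dot{\tilde Q}=p\,\tilde g+r\,\tilde\Sigma,\qquad \dot{\tilde\Sigma}=n_f(p\,\tilde g+r\,\tilde\Sigma),\qquad \dot{\tilde g}=q\,\tilde\Sigma+d\,\tilde g .\tag{15}$$

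With $a=\alpha_s/4\pi$ and the $\overline{\rm MS}$ anomalous dimensions of [12],

$$p=-\frac{\gamma_{qg}}{2an_f},\qquad r=-\frac{\gamma_{\rm ps}}{2an_f},\qquad q=-\frac{\gamma_{gq}}{2a},\qquad d=-\frac{\gamma_{gg}-\gamma_{\rm ns}}{2a}.$$

The coupling runs according to $dt=-2\,d\ln a/\beta$, where $\beta=\beta_0+\beta_1a+\beta_2a^2$. Table 2 gives the coefficients.

**Table 2.** NNLO coefficients for $N=4$.

| | $n_f=4$ | $n_f=5$ |
|---|---|---|
| $p$ | $0.18333-0.6454a-28.91a^2$ | $0.18333-0.6454a-31.94a^2$ |
| $r$ | $0.0530a+3.94a^2$ | $0.0530a+4.28a^2$ |
| $q$ | $0.48889+6.851a+63.6a^2$ | $0.48889+6.542a+35.6a^2$ |
| $d$ | $-4.1444-6.754a+104.4a^2$ | $-4.4778-3.206a+220.2a^2$ |
| $\beta$ | $8.333+51.33a+406.4a^2$ | $7.667+38.67a+180.9a^2$ |

At each threshold, taken at the pole mass, the two-loop matching conditions [13] for $N=4$ are

$$g\to g+a^2(-30.01\,g+1.344\,\Sigma),\qquad Q_{\rm new}=a^2(10.66\,g-0.366\,\Sigma).\tag{16}$$

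Every quark flavour that is already active is multiplied by $1-6.430a^2$.

We take $a=0.0275$, $0.0170$ and $0.00875$ at $m_c$, $m_b$ and $\mu$. These values give $\tau_1=0.0997$ and $\tau_2=0.1625$, close to those of Table 1. The 0.1% jump of $a$ at $m_b$ is neglected.

The system (15) can be integrated by hand, with one classical fourth-order Runge–Kutta step in $\ln a$ per interval. Table 3 shows the results for the two basic three-flavour inputs.

**Table 3.** NNLO evolution of the fourth moments.

| Input | Scale | $\tilde\Sigma$ | $\tilde g$ | $\tilde c$ | $\tilde b$ |
|---|---|---|---|---|---|
| $g_{0,4}=1$ | just above $m_c$ | 0.00806 | 0.9773 | 0.00806 | – |
| | just below $m_b$ | 0.05727 | 0.6423 | 0.02036 | – |
| | just above $m_b$ | 0.05913 | 0.6367 | 0.02033 | 0.00197 |
| | $\mu$ | 0.1218 | 0.315 | 0.03285 | 0.01450 |
| $\Sigma_{0,4}=1$ | just above $m_c$ | 0.9949 | 0.00102 | −0.000277 | – |
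| | just below $m_b$ | 0.9980 | 0.05454 | 0.000509 | – |
| | just above $m_b$ | 0.9962 | 0.05446 | 0.000508 | 0.000062 |
| | $\mu$ | 1.0079 | 0.0923 | 0.002854 | 0.002408 |

The gluon input gives $R_4=2.266$. As a check, averaging the coefficients over each interval and exponentiating the resulting $2\times2$ matrices gives $2.262$.

The quark input gives $c_4/b_4=1.19$, well below $R_4$. Its coefficient in $\tilde c-R_4\tilde b$ is $0.002854-2.266\times0.002408=-0.0026$.

An intrinsic term $c_{0,4}$ enters $\tilde c$ with the factor $1-6.430\,a^2(m_b)=0.998$, and otherwise acts as part of the singlet. With its coefficient accurate to 1%, we obtain

$$c_4-R_4\,b_4=E_4\big[\,c_{0,4}-0.0026\,\Sigma_{0,4}\big].\tag{17}$$

Without IC, and for $\Sigma_{0,4}\ge0$, it follows that at NNLO

$$\boxed{\langle x^3\rangle_{c+\bar c}\le2.27\,\langle x^3\rangle_{b+\bar b}\qquad(\mu\simeq150\ {\rm GeV})}\tag{18}$$

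for every gluon distribution.

The NNLO ceiling is 9% above the LO one. It still depends on $\alpha_s$ and on the quark masses. For example, $\tau_1=0.117$ (that is, $m_c\simeq1.3$ GeV) raises the LO value from 2.08 to 2.31. Three-loop matching [14] is not included.

### 3.2 Size of the signal

The moments of (1) are

$$c_{0,N}=\frac{14400\,w}{(N+2)(N+3)^2(N+4)^2(N+5)},$$

so $c_{0,2}=4w/7$ and $c_{0,4}=0.0850\,w$. By (17), the ceiling is exceeded for

$$w>0.031\,\Sigma_{0,4},\tag{19}$$

whatever the gluon is.

For illustration we take the Les Houches benchmark input [15] at $\mu=m_c$. It has $\Sigma_{0,4}=0.0593$ and $g_{0,4}=0.0114$. The threshold (19) is then $w=0.18\%$, ten times below the upper limit of [5]. Table 3 gives the following ratios, to be compared with the ceiling 2.27.

| $w$ | 0 | 0.5% | 1% | 3.5% |
|---|---|---|---|---|
| $c_4/b_4$ | 1.8 | 3.1 | 4.5 | 11 |

For the BHPS shape, the central momentum fractions of [7] and [8] correspond to $w\simeq1\%$. Such a component exceeds the ceiling by a factor of two.

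The same input shows what is gained over the comparison made in [2]. Doubling $g_{0,4}$ raises the radiative $c_4$ by 69%, as much as IC with $w=0.44\%$ would. It leaves the left-hand side of (17) unchanged.

The truncated bound (14) is also sensitive. At LO, $E_2=0.630$ and $E_4=0.404$. For $x_0=0.1$ and $\rho=1.53$, the intrinsic part alone makes the left-hand side at least

$$E_4c_{0,4}-(0.153)^2E_2c_{0,2}=0.0259\,w .$$

The right-hand side is at most $1.08\,b_4$, which is about $1.2\times10^{-4}$ for this input. Thus $w\ge0.5\%$ is sufficient to violate (14).

## 4. Intrinsic charm in hard $pp$ collisions

### 4.1 Prompt photons with $c$- and $b$-jets

At order $\alpha\alpha_s$, a photon recoiling against a heavy-quark jet is produced by $Qg\to\gamma Q$. With $x_T=2p_T/\sqrt s$, the kinematic variables are

$$x_{1,2}=\frac{x_T}{2}\big(e^{\pm y_\gamma}+e^{\pm y_Q}\big),\qquad \hat s=x_1x_2s,\qquad \xi=-\frac{\hat t}{\hat s}=\frac{1}{1+e^{y_\gamma-y_Q}} .$$

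For $p_T\gg m_b$, the cross section [16] summed over $Q$ and $\bar Q$ is

$$\sigma_Q\equiv\frac{d\sigma}{dp_T^2\,dy_\gamma\,dy_Q}=\frac{\pi\alpha\alpha_se_Q^2}{3\hat s^2}\,x_1x_2\big[h\,Q(x_1)g(x_2)+\bar h\,g(x_1)Q(x_2)\big],\tag{20}$$

where

$$h=\xi+\frac1\xi,\qquad \bar h=1-\xi+\frac{1}{1-\xi}.$$

Interchanging $y_\gamma$ and $y_Q$ leaves $x_1$, $x_2$ and $p_T$ unchanged, and interchanges $h$ and $\bar h$. Call the resulting cross section $\bar\sigma_Q$. For $y_\gamma\ne y_Q$, the two measurements isolate the first term of (20):

$$Y_Q(x_1)\equiv\frac{\hat s^2}{x_1}\,\frac{h\,\sigma_Q-\bar h\,\bar\sigma_Q}{h^2-\bar h^2}=\frac{\pi\alpha\alpha_s}{3}\,e_Q^2\;x_2g(x_2)\;Q(x_1).\tag{21}$$

Now fix $p_T$ and any $x_2>x_T^2/x_0$. Since $x_1x_2=x_T^2\cosh^2[(y_\gamma-y_Q)/2]$, every $x_1\ge x_0$ is kinematically allowed and has $y_\gamma\ne y_Q$.

The factor $\alpha\alpha_s\,x_2g(x_2)$ does not depend on $x_1$ and is common to both flavours. It therefore cancels in the homogeneous inequality (14). Using $e_c^2=4e_b^2$, we find at $p_T\simeq150$ GeV

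$$\boxed{\int_{1.53x_0}^1dx\,\phi_{1.53x_0}(x)\,\big[Y_c(x)-4Y_b(x)\big]\le4.32\int_{x_0}^1dx\,\phi_{x_0}(x)\,Y_b(x)}\tag{22}$$

for all non-negative inputs without IC.

Only measured quantities appear in (22). It may be integrated over $x_2$ with any non-negative weight, and the constants for other $p_T$ follow from (11). At $\sqrt s=13$ TeV and $p_T=150$ GeV, reaching $x_1=0.5$ requires rapidities up to about 3.8, so forward coverage is needed.

### 4.2 Background from gluon splitting

An important background is $q\bar q\to\gamma g$ followed by $g\to Q\bar Q$ inside the jet. In the collinear approximation it adds $n_Q\,\sigma_{q\bar q}$ to $\sigma_Q$, where $n_Q$ is the probability that a gluon jet is assigned the flavour $Q$.

The annihilation cross section $\sigma_{q\bar q}$ is symmetric under $y_\gamma\leftrightarrow y_Q$. Its contribution to $Y_Q$ is therefore the non-negative quantity

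$$\frac{n_Q\,\hat s^2\,\sigma_{q\bar q}}{x_1(h+\bar h)}.$$

If the jet definition gives $n_c\le4n_b$, this term cannot raise the left-hand side of (22) or lower the right-hand side. It then cannot create a false signal, although it can hide a real one unless it is subtracted. The other $O(\alpha\alpha_s^2)$ corrections are not treated here and must be included in an analysis of data.

## 5. Conclusion

We have derived the identity (8), which relates charm and bottom at one scale with no reference to the gluon distribution. All its kernels are non-negative, so it gives an optimal ceiling on radiative charm. When the quark singlet is known, it also determines the intrinsic component through (13).

The searches of [2–8] compare charm with a fitted background, whereas an excess over this ceiling cannot be explained by any gluon. For the fourth moment the ceiling is 2.27 at NNLO. BHPS charm exceeds it for $w\gtrsim0.2\%$, and by a factor of two at $w=1\%$.

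The $x$-space bounds (9) and (14) and the cross-section inequality (22) are proved at LO only. The NNLO result applies to the fourth moment of the PDFs. The value 0.2% is a theoretical threshold, and the experimental reach will depend on statistics, flavour tagging and higher-order corrections. We have not compared (22) with data. Doing so requires $\gamma+c$ and $\gamma+b$ spectra that are differential in both rapidities.
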